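\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsfonts, amsthm, stmaryrd, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\Iw}[1]{\Fp\llbracket #1 \rrbracket}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title{The Hochschild-Serre property via a Koszul homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a compact $p$-adic Lie group acting analytically on a Banach space of characteristic $p$. By a theorem of Kedlaya, if the continuous cohomology of a subgroup isomorphic to $\Zp$ vanishes, then so does that of $\Gamma$. We give a short proof without analytic cochains, in which the homotopy formula for a Koszul complex reduces the theorem to summing a geometric series.
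\end{abstract}

\section{Introduction}

Let $\Gamma$ be a compact $p$-adic Lie group with a closed subgroup $H$. For a topological $\Gamma$-module $M$, consider the implication
\[
H^i_{\cont}(H,M) = 0 \mbox{ for all } i \geq 0
\quad \Longrightarrow \quad
H^i_{\cont}(\Gamma,M) = 0 \mbox{ for all } i \geq 0.
\]
For subnormal $H$, it follows from the spectral sequence of Hochschild and Serre \cite{hochschild-serre}. Kedlaya, who calls it the \emph{HS (Hochschild-Serre) property}, showed that it holds for every $H \cong \Zp$ when $M$ is a Banach space over a nontrivially valued nonarchimedean field of characteristic $p$ and the action is analytic \cite[Theorem~4.1]{kedlaya}. This criterion is used in the theory of relative $(\varphi,\Gamma)$-modules \cite{diao-moon-yao, kedlaya-liu2}. The purpose of this paper is to give a simpler proof of it (Theorem~\ref{T:main}).

The closest earlier work is the original proof and its corrected form, due to Carter and Kedlaya \cite[Theorem~4.1(a)]{carter-kedlaya}. That argument has two stages. The first adapts a comparison theorem of Lazard \cite{lazard} to characteristic $p$: by way of a finite free resolution, every cohomology class is represented in a Banach space of cochains satisfying a H\"older-type condition. The second writes down a homotopy on such cochains and estimates its commutator terms, to obtain an invertible operator which is homotopic to zero.

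We keep Kedlaya's idea of looking for such an operator, but we find it on the finite resolution itself, so that the comparison theorem and the cochain estimates both disappear. Let $\eta$ generate $H$. To first order the resolution is a Koszul complex, so exterior multiplication gives a null-homotopic matrix $(\eta-1) + E$, where $E$ has entries in the square of the augmentation ideal. To make $E$ negligible, we shrink $\Gamma$ in every direction \emph{except that of $\eta$}. The resolution is due to Lazard and Serre; for other recent uses of it in characteristic $p$, see \cite[\S 6.2]{barthel} and \cite[\S 6.1]{porat}. We recall its construction in \S\ref{sec:analytic}, so that we need only quote textbook facts about uniform pro-$p$ groups.

Both earlier arguments start by bounding $(\eta-1)^{-1}$ with the Banach open mapping theorem. Whenever such a bound is available, our proof is complete at the end of \S\ref{sec:main}. The open mapping theorem concerns linear maps, however, and Kedlaya's statement does not ask for a linear action. In \S\ref{sec:nonlinear} we supply a substitute for this step which is valid for all additive actions; as a result, the field can be dropped from the theorem altogether. In \S\ref{sec:example} we write out the homotopy for a group from $p$-adic Hodge theory.

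\section{Analytic actions and finite resolutions}
\label{sec:analytic}

This section fixes notation and recalls some standard material.

\begin{hypothesis} \label{H:analytic}
For the rest of the paper, $\Gamma$ is a profinite $p$-analytic group (that is, a compact $p$-adic Lie group) and $M$ is an analytic $\Gamma$-module killed by $p$. All that we use of the definition in \cite[\S 3]{kedlaya} is the following: $M$ is an $\Fp$-vector space, complete for an ultrametric norm, on which $\Gamma$ acts continuously by additive maps; and there is a constant $c \in (0,1)$ such that
\begin{equation} \label{eq:analytic}
|(g-1)x| \leq c|x| \qquad (x \in M)
\end{equation}
for all $g$ in some open subgroup of $\Gamma$.
\end{hypothesis}

\begin{defn} \label{D:uniform}
Put $q = p$ for $p$ odd and $q = 4$ for $p = 2$. A topologically finitely generated pro-$p$ group $G$ is \emph{uniform} if it is torsion-free and $[G,G]$ lies in the closed subgroup $G^q$ generated by $q$-th powers \cite[Theorem~4.5]{ddms}. We use three facts.
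\begin{enumerate}
\item[(a)]
The group $\Gamma$ has an open normal uniform subgroup \cite[Corollary~8.34]{ddms}.
\item[(b)]
If $U$ is uniform, the sets $U_k = \{g^{p^k} : g \in U\}$ are open characteristic uniform subgroups forming a neighborhood basis of $1$, and $[U,U_k] \subseteq U_k^q$ \cite[Proposition~1.16, Theorem~3.6]{ddms}.
\item[(c)]
If $G$ is uniform and $I$ is the augmentation ideal of $\Lambda = \Iw{G}$, then $\Lambda$ is noetherian, its topology is $I$-adic, and $\gr \Lambda = \bigoplus_n I^n/I^{n+1}$ is the symmetric algebra on $I/I^2$ \cite[\S 7.4, especially Theorem~7.24]{ddms}.
\end{enumerate}
\end{defn}

\begin{defn}
Using (a) and (b), fix an open normal uniform subgroup $U$ of $\Gamma$ on which \eqref{eq:analytic} holds, and let $J$ be the augmentation ideal of $\Iw{U}$. Balls around $0$ in $M$ are $U$-stable open subgroups. Intersecting the finitely many $\Gamma$-translates of each ball, we see that $M$ is an inverse limit of discrete $\Gamma$-modules, and hence is a topological $\Iw{\Gamma}$-module. By \eqref{eq:analytic} and continuity,
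\begin{equation} \label{eq:powers}
|bx| \leq c^n |x| \qquad (n \geq 0,\ b \in J^n,\ x \in M).
\end{equation}
\end{defn}

\begin{lemma} \label{L:compute}
Let $G$ be a closed subgroup of $\Gamma$, and let $P_\bullet$ be a resolution of $\Fp$ by free left $\Iw{G}$-modules of finite rank. Then $\Hom_{\Iw{G}}(P_\bullet, M)$ computes $H^\bullet_{\cont}(G,M)$.
\end{lemma}
\begin{proof}
Both $P_\bullet$ and the completed bar complex $\Iw{G^{\bullet+1}}$ are projective resolutions of $\Fp$ in the category of profinite $\Iw{G}$-modules, so they are homotopy equivalent. Now take continuous homomorphisms into $M$. From $P_\bullet$, every homomorphism is continuous. From the bar complex we get the continuous cochains, since $M$ is an inverse limit of discrete modules.
\end{proof}

\begin{lemma}[Hochschild-Serre] \label{L:subnormal}
Let $G$ be an open subnormal subgroup of $\Gamma$. If $H^\bullet_{\cont}(G,M) = 0$, then $H^\bullet_{\cont}(\Gamma,M) = 0$.
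\end{lemma}
\begin{proof}
By induction we may assume that $G$ is normal. Resolve $\Fp$ by free modules $P_i$ of finite rank over the noetherian ring $\Iw{\Gamma}$. By Lemma~\ref{L:compute}, the complex $\Hom_{\Iw{G}}(P_\bullet,M)$ is exact. It is bounded below and consists of induced modules for the finite group $\Gamma/G$, so it remains exact on taking invariants.
\end{proof}

\begin{lemma}[Lazard, Serre] \label{L:resolution}
With $G, \Lambda, I$ as in Definition~\ref{D:uniform}(c), put $V = I/I^2$. Let $\gr\Lambda \otimes \wedge^\bullet V$ be the Koszul resolution of $\Fp$, with differential
\[
\overline{d}(v_1 \wedge \cdots \wedge v_i) = \sum_{j=1}^i (-1)^{j-1} v_j \otimes (v_1 \wedge \cdots \wedge \widehat{v_j} \wedge \cdots \wedge v_i).
\]
Then $\Fp$ has a resolution by the $\Lambda$-modules $P_i = \Lambda \otimes \wedge^i V$ whose differential $d$ is given by matrices over $I$ reducing modulo $I^2$ to those of $\overline{d}$.
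\end{lemma}
\begin{proof}
We recall the argument of \cite[V.2.1.1]{lazard}. Filter $P_i$ by the submodules $I^{n-i}P_i$ (where $I^j = \Lambda$ for $j \leq 0$), and let $d_0$ be the augmentation. Suppose that $d_i$ has been defined and that $Z = \ker d_i$, with the induced filtration, satisfies $\gr Z = \ker \overline{d}_i$. For each basis vector $e$ of $\wedge^{i+1}V$, choose $d_{i+1}(e) \in Z$ with leading term $\overline{d}_{i+1}(e)$. Then $d_{i+1}: P_{i+1} \to Z$ is surjective on graded pieces, hence by completeness on each step of the filtration. This gives exactness at $P_i$ and also $\gr \ker d_{i+1} = \ker \overline{d}_{i+1}$.
\end{proof}

\section{The HS property for procyclic subgroups}
\label{sec:main}

We can now prove Kedlaya's theorem, which is the case of the following statement where $M$ is a Banach space over a field.

\begin{theorem} \label{T:main}
Let $\Gamma$ be a profinite $p$-analytic group, let $H \cong \Zp$ be a closed subgroup, and let $M$ be an analytic $\Gamma$-module killed by $p$. If $H^\bullet_{\cont}(H,M) = 0$, then $H^\bullet_{\cont}(\Gamma,M) = 0$.
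\end{theorem}
\begin{proof}
Choose a topological generator $\eta$ of $H$ and put $t = \eta-1$, so that $\Iw{H} = \Iw{t}$. By Lemma~\ref{L:compute}, the hypothesis says that $t$ is bijective on $M$. The same is then true of $\eta^{p^j}-1 = t^{p^j}$, so we may assume that $H \subseteq U$.

For an integer $k \geq 0$ to be chosen shortly, put
\[
G = HU_k, \qquad \Lambda = \Iw{G}, \qquad I = \ker(\Lambda \to \Fp).
\]
The open subgroup $G$ of $U$ is uniform, because $H$ is abelian and so $[G,G] \subseteq [U,U_k] \subseteq G^q$. It is subnormal in $\Gamma$, because $U/U_k$ is a finite $p$-group. By Lemma~\ref{L:subnormal}, it is enough to show that $H^\bullet_{\cont}(G,M) = 0$.

Every element of $G$ has the form $\eta^a g^{p^k}$ with $a$ a positive integer and $g \in U$, and
\[
\eta^a g^{p^k} - 1 = t(1 + \eta + \cdots + \eta^{a-1}) g^{p^k} + (g-1)^{p^k}.
\]
These differences span a dense subspace of $I$, and $J^{p^k}$ is open in $\Iw{U}$. Hence
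\begin{equation} \label{eq:ideal}
I \subseteq t\Lambda + J^{p^k}.
\end{equation}
Suppose that $t^{-1}$ is bounded, as it is by the open mapping theorem for a linear action on a Banach space. Choose $k$ with $\|t^{-1}\| c^{p^k} \leq 1$. Then \eqref{eq:powers} and \eqref{eq:ideal} give
\begin{equation} \label{eq:estimate}
|bx| \leq c|x|, \qquad |t^{-1}bx| \leq |x| \qquad (b \in I,\ x \in M).
\end{equation}
If $t^{-1}$ is not bounded, Proposition~\ref{P:renorm} below provides $k$ and another complete ultrametric norm for which \eqref{eq:estimate} holds. (That norm serves only to show that certain matrices act bijectively; continuous cohomology always refers to the original topology.)

Take the resolution $P_\bullet$ of Lemma~\ref{L:resolution}, and let $s: P_i \to P_{i+1}$ be exterior multiplication by the class $\overline{t} \in V$ of $t$. In the Koszul complex we have $\overline{d}s + s\overline{d} = \overline{t}$. Therefore $ds+sd$ acts on each term $\Hom_\Lambda(P_i,M) \cong M^r$ by a matrix
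\[
t + E = t(1 + t^{-1}E),
\]
where $E$ has entries in $I^2$. By \eqref{eq:estimate}, $t^{-1}E$ has operator norm at most $c$ for the maximum norm on $M^r$, so a geometric series inverts $1 + t^{-1}E$. Thus $ds+sd$ induces an automorphism of the complex $\Hom_\Lambda(P_\bullet,M)$ which is zero on cohomology. By Lemma~\ref{L:compute}, $H^\bullet_{\cont}(G,M) = 0$.
\end{proof}

\begin{remark}
It matters that we pass to $HU_k$ and not to $U_k$. With $U_k$ we would have to replace $t$ by $t^{p^k}$, and the resulting bound $(\|t^{-1}\|c^2)^{p^k}$ on the error term need not be less than $1$ for any $k$.
\end{remark}

\section{Nonlinear actions}
\label{sec:nonlinear}

It remains to obtain \eqref{eq:estimate} without the open mapping theorem. As in the proof of that theorem, we combine Baire's theorem with successive approximation; for commutative precedents in adic topologies, see \cite{bhatt} and \cite[Chapter~0, Theorem~B.2.3]{fujiwara-kato}.

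\begin{prop} \label{P:renorm}
Keep the notation of the proof of Theorem~\ref{T:main} up to \eqref{eq:ideal}. Then \eqref{eq:estimate} holds for some $k$ and some complete ultrametric norm on $M$.
\end{prop}
\begin{proof}
Put $B_l = \{x \in M: |x| \leq c^{-l}\}$ for $l \geq 0$. Each $B_l$ is $\fraka$-adically separated and complete, both for $\fraka = J$ and for $\fraka = I$ (with any $k$). Separatedness follows from \eqref{eq:powers}. For completeness, let $b_1,\dots,b_r$ generate $\fraka^n$ as a right ideal. Given $x_j \in \fraka^j B_l$ for $j \geq n$, write $x_j = \sum_i b_i y_{ij}$ with $y_{ij} \in \fraka^{j-n}B_l$; then the norm-convergent sum $\sum_j x_j = \sum_i b_i \sum_j y_{ij}$ lies in $\fraka^n B_l$.

Since $t$ is surjective, $B_0$ is the union of the subgroups $B_0 \cap tB_l$. By Baire's theorem, the $J$-adic closure of one of them contains $J^a B_0$ for some $a$. For this $l$, put $L = B_l$ and choose $k$ with $p^k \geq a+l$, so that
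\[
J^{p^k}L \subseteq J^a B_0 \subseteq tL + J^m L \qquad (m \geq 0).
\]
The right ideal $I^2\, \Iw{U}$ is open because $G$ has finite index in $U$, so it contains some $J^m$. By \eqref{eq:ideal}, it follows that $IL \subseteq tL + I^2 L$.

Because $\gr \Lambda$ is commutative, elements of $I^m$ and $I^n$ commute modulo $I^{m+n+1}$. Multiplying the last inclusion by $I^n$ thus gives $I^{n+1}L \subseteq tI^nL + I^{n+2}L$. Iterating and using completeness, we get $I^{n+1}L = tI^nL$, and so
\begin{equation} \label{eq:positive}
I^n L = t^n L \qquad (n \geq 0).
\end{equation}

We claim that $I t^nL \subseteq t^{n+1}L$ for all $n \in \ZZ$. By \eqref{eq:positive}, only negative powers need attention. So take $x \in t^{-n}L$ with $n > 0$, and let $m \geq n$ be the least integer with $I^m x \subseteq L$; it exists by \eqref{eq:powers}. If $m > n$, then
\[
t^n I^{m-1}x \subseteq I^{m-1}t^n x + I^{m+n}x \subseteq I^nL = t^nL,
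\]
and cancelling $t^n$ contradicts minimality. Hence $t^{n-1}Ix \subseteq I^n x \subseteq L$, as claimed.

The subgroups $t^nL$ for $n \in \ZZ$ form a decreasing filtration of $M$, which is exhaustive by \eqref{eq:powers} and is separated and complete by \eqref{eq:positive}. By the claim, the norm $x \mapsto \inf\{c^n : x \in t^nL\}$ satisfies \eqref{eq:estimate}.
\end{proof}

\section{An example from $p$-adic Hodge theory}
\label{sec:example}

Finally, we make the homotopy explicit for the simplest nonabelian group occurring in \cite[\S 5]{kedlaya}.

\begin{example}
Let $U = \Zp \rtimes (1+p^2\Zp)$, let $H$ be the second factor, and let $\eta = 1+p^2 \in H$. The group $G = HU_k$ is topologically generated by $\eta$ and a generator $\tau$ of $p^k\Zp$, with $\eta\tau\eta^{-1} = \tau^{1+p^2}$. Put $b = \tau-1$ and $e = \tau b^{p^2-1} \in I^2$. The relation becomes $(t-e)b = (b+eb)t$, so in Lemma~\ref{L:resolution} we may choose the lifts so that $\Hom_\Lambda(P_\bullet,M)$ is
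\[
M \to M^2 \to M, \qquad x \mapsto (tx, bx), \qquad (y,z) \mapsto (t-e)z - (b+eb)y.
\]
The homotopy is given by $(y,z) \mapsto y$ and $w \mapsto (0,w)$, and $ds+sd$ acts in degrees $0,1,2$ by
\[
t, \qquad \begin{pmatrix} t & 0 \\ -eb & t-e \end{pmatrix}, \qquad t-e.
\]
As $k$ grows, $t$ stays fixed while $e$ tends to $0$ in operator norm. If $t$ has a bounded inverse, all three maps are therefore bijective for large $k$.
\end{example}

\begin{thebibliography}{99}

\bibitem{barthel}
T. Barthel, L. Mann, R. Ray, T.M. Schlank, A. Senger, J. Weinstein, and X. Zhou,
On the chromatic splitting conjecture in coheight 1, arXiv:2611.27879 (2026).

\bibitem{bhatt}
B. Bhatt, Torsion completions are bounded,
\textit{J. Pure Appl. Algebra} \textbf{223} (2019), 1940--1945.

\bibitem{carter-kedlaya}
A. Carter and K.S. Kedlaya, A note on the cohomology of $p$-adic analytic group actions,
arXiv:2306.05826 (2023).

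\bibitem{diao-moon-yao}
H. Diao, Y.S. Moon, and Z. Yao, Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations,
arXiv:2609.08179 (2026).

\bibitem{ddms}
J.D. Dixon, M.P.F. du Sautoy, A. Mann, and D. Segal,
\textit{Analytic Pro-$p$ Groups}, second edition, Cambridge Studies in Advanced Math. 61, Cambridge Univ. Press, 1999.

\bibitem{fujiwara-kato}
K. Fujiwara and F. Kato, \textit{Foundations of Rigid Geometry I}, arXiv:1308.4734.

\bibitem{hochschild-serre}
G. Hochschild and J.-P. Serre, Cohomology of group extensions,
\textit{Trans. Amer. Math. Soc.} \textbf{74} (1953), 110--134.

\bibitem{kedlaya}
K.S. Kedlaya, The Hochschild-Serre property for some $p$-adic analytic group actions,
arXiv:1506.02149 (2015).

\bibitem{kedlaya-liu2}
K.S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory, II: Imperfect period rings,
arXiv:1602.06899 (2016).

\bibitem{lazard}
M. Lazard, Groupes analytiques $p$-adiques,
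\textit{Publ. Math. IH\'ES} \textbf{26} (1965).

\bibitem{porat}
G. Porat, Solid locally analytic representations in mixed characteristic,
arXiv:2510.13673 (2025).

\end{thebibliography}

\end{document}
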